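\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[0]{\textit{Proof.~}}{\hfill \( \Box \) \vspace{2mm} }
\newcommand{\tsp}{\operatorname{tsp}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Local Cuts Close the Integrality Gap of the Subtour LP for Euclidean TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The subtour LP has integrality ratio at least $4/3$ for Euclidean TSP. We show that this gap is due to
obstructions of bounded size. For every dimension and every $\eps>0$ there is a number $k$, independent of
the number of cities, such that adding the local cuts on $k$ nodes lowers the ratio to $1+\eps$.
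This yields one LP of polynomial size whose constraints do not depend on the positions of the cities and whose
ratio is at most $1+\eps$ on all these instances. The same holds for shortest path metrics in every proper minor-closed
class of graphs. It follows that the ratio of the subtour LP for Euclidean TSP is at most $1+\eps$ times its
ratio for metric instances with $k$ cities, and that its ratio for planar graph metrics is a computable number.
\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; subtour LP; integrality ratio; Euclidean TSP; local cuts}

\section{Introduction}

An instance of the \emph{metric traveling salesman problem} (TSP) consists of a set $V$ of $n\ge 3$ cities and
a metric $c$ on $V$. We write $\tsp(c)$ for the length of a shortest tour through all cities, and we also
allow pseudometrics, in which different cities may have distance zero. The standard lower bound on $\tsp(c)$ is the
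\emph{subtour LP} of Dantzig, Fulkerson, and Johnson~\cite{DFJ}. It has a variable $x_e$ for each pair $e$ of cities.
With $\delta(S)$ denoting the pairs that have exactly one city in $S$, it reads
\begin{align*}
\text{minimize }\quad & c\cdot x\\
\text{subject to }\quad & x(\delta(v)) = 2 &&\text{for all } v\in V,\\
 & x(\delta(S)) \ge 2 &&\text{for all } \emptyset\ne S\subsetneq V,\\
 & x \ge 0.
\end{align*}
The \emph{integrality ratio} of a relaxation on a class of instances is the supremum of $\tsp(c)$ divided by
the value of the relaxation. For the subtour LP and metric TSP it is conjectured to be $4/3$.
Wolsey~\cite{Wol} proved the upper bound $3/2$, which has been lowered by a tiny constant~\cite{KKO,GKL}.
Benoit and Boyd~\cite{BB} computed the exact ratio for up to ten cities.

In the \emph{Euclidean TSP} the cities are points in the plane, or more generally in $\R^d$.
Hougardy~\cite{Hou} showed that points on three parallel lines already have a ratio tending to $4/3$.
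Hougardy and Zhong~\cite{HZ} found a second such family, which is very hard for exact solvers.
On the other hand, Euclidean TSP has approximation schemes~\cite{Aro,Mit}. Their dynamic programs depend on the
positions of the cities and do not tell us which inequalities are missing from the subtour LP.
For the best known class of additional inequalities there are negative results. Goemans~\cite{Goe} showed that,
in the formulation without degree constraints, comb inequalities raise the bound by a factor of at most $10/9$.
Pegden and Sevekari~\cite{PS} showed that combs of bounded size leave a gap even on random points.

The \emph{local cuts} of Applegate, Bixby, Chv\'atal, and Cook~\cite{ABCC}, which are used in the solver Concorde,
follow no fixed template. One shrinks the cities to a few nodes and uses any inequality that holds for all closed
walks through these nodes. We need the following ones. A pseudometric $q$ on $V$ has \emph{order at most $k$} if $V$ can be
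partitioned into at most $k$ classes such that $q$ vanishes within each class. The corresponding \emph{local cut} is
\begin{equation}\label{eq:local}
q\cdot x ~\ge~ \tsp(q).
\end{equation}
The local cuts of order two are the constraints $x(\delta(S))\ge 2$. Carr~\cite{Car} showed that inequalities
lifted from a fixed number of nodes can be separated in polynomial time.

In this paper we prove that local cuts of bounded order close the gap. For all $d$ and $\eps>0$ there is a
$k$ such that, for every finite set of points in $\R^d$ and every norm, the subtour LP with all local cuts of order at most $k$
has value at least $(1-\eps)\tsp(c)$. The same is true for shortest path metrics in planar graphs and in every other
proper minor-closed class. To our knowledge no relaxation of polynomial size with instance-independent constraints
was known to have this property.

The result also bears on the subtour LP itself. Its ratio for Euclidean TSP is at most $1/(1-\eps)$ times its ratio for metric
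instances with $k$ cities. Thus, if the $4/3$ conjecture is true, then every upper bound larger than $4/3$ for the Euclidean plane
can be proved by a finite computation of the kind done in~\cite{BB}. We do not determine the exact ratio, and our
$k$ is far too large for this computation to be carried out.

The main difficulty is visible in the instances of~\cite{Hou}. Their gap comes from the parity with which a tour
runs along a long line of points. Cutting the instance into small pieces destroys this information,
and a system of local cuts has no variables that could pass it from piece to piece.
In Section~\ref{sec:bonds} we show that a long chain can be replaced by a bounded number of its members, with new weights, in a way that preserves the cost of both
parities. This settles graphs in which all minimal cuts are small. In Section~\ref{sec:contract}
we reach this situation by contracting edges of small total weight. The main theorem follows in
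Section~\ref{sec:main}, where we use light spanners and contraction as in the approximation schemes of Rao and Smith~\cite{RS}
and Klein~\cite{Kle}. The consequences for the subtour LP are derived in Section~\ref{sec:ratio}.

\section{Graphs with small bonds}\label{sec:bonds}

Graphs may have parallel edges, and loops are always deleted. Let $G$ be a connected graph with edge set $E$, and let $R$ be a nonempty set of vertices,
called \emph{terminals}. An \emph{$R$-tour} is a connected multigraph that consists of copies of edges of $G$,
contains all terminals, and has only even degrees. For weights $w\in\R^E_{\ge0}$ let $\opt(w)$ be the minimum weight of
an $R$-tour, and let $q_w$ be the shortest path pseudometric on $R$. Then $\opt(w)=\tsp(q_w)$, where a tour on two
cities uses their edge twice. We want to split $w$ into vectors with few nonzero entries without losing much of $\opt(w)$.

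If an edge occurs at least three times in an $R$-tour, two copies can be removed. Hence, if $w'$ arises from $w$ by setting the weights
on a set $A\subseteq E$ to zero, then
\begin{equation}\label{eq:contract}
\opt(w')~\ge~\opt(w)-2w(A).
\end{equation}
For weights that vanish on $A$ the value of $\opt$ is the same in $G$ and in the contracted graph $G/A$.

A \emph{bond} is a minimal nonempty cut. In a connected graph the bonds are the cuts $\delta(U)$ for which $U$ and its
complement both induce connected subgraphs. A \emph{block} is a maximal subgraph that is 2-connected or a single edge.
Here two or more parallel edges count as a 2-connected graph.
A single edge has \emph{depth} zero. A 2-connected graph $X$ has depth $1+\min_e \operatorname{depth}(X-e)$.
The depth of any other graph is the maximum depth of its blocks, or zero if it has no edges.
The following bound is known, in a stronger form for matroids~\cite{DKO}. We include the short proof.

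\begin{lemma}\label{lem:depth}
If all bonds of a graph have at most $b$ edges, then its depth is at most $b^2$.
\end{lemma}

\begin{proof}
We use induction on $b$. We may assume that the graph $X$ is 2-connected and that $\delta(U)$ is a largest bond, of size $b$.
Let $\bar U$ be the complement of $U$. Deleting an edge lowers the depth by at most one. So it suffices to show that
all bonds of $X[U]$, and by symmetry of $X[\bar U]$, have fewer than $b$ edges.

Let $U$ be split into connected sets $U_1,U_2$ with $s$ edges between them. If both sets have a neighbor in $\bar U$,
then $\delta(U_1)$ is a bond of $X$ with more than $s$ edges, so $s<b$. Otherwise say that $U_2$ has no such neighbor. By
Menger's theorem there are two paths from $U_2$ to $\bar U$ with disjoint interiors in $U_1$. Hence $U_1$ can be split into connected
sets $U',U''$, each adjacent to both $U_2$ and $\bar U$. The cuts $\delta(U_2\cup U')$ and $\delta(U_2\cup U'')$ are bonds, and their sizes
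add up to at least $s+b+2$. Again $s<b$.
\end{proof}

Let $X$ be a subgraph of $G$. A \emph{boundary vertex} of $X$ is a vertex of $X$ that is incident with an edge outside $X$.
For weights $w,w'$ on the edges of $X$ we write $w\preceq_\gamma w'$ if for every $R$-tour $F$ there is an $R$-tour $F^*$ that
agrees with $F$ outside $X$ and satisfies
$$ w(F^*\cap X)~\le~ w'(F\cap X)+\gamma .$$
If $w\preceq_\gamma w'$ and $w'\preceq_{\gamma'}w''$, then $w\preceq_{\gamma+\gamma'}w''$. In the same way, relations on
edge-disjoint subgraphs combine to a relation on their union, and the errors add up.

\begin{lemma}\label{lem:chain}
Let $h,m\ge1$ and $0\le i\le h$ be integers, and let $K=6m+17h$. Let $X$ be a single edge or a 2-connected subgraph of $G$
that has depth at most $i$ and at most $2(h-i)$ boundary vertices. Then every nonnegative weight vector $w$ on $X$ is a convex combination of
nonnegative vectors $w'$ such that $w'$ has at most $K^i$ nonzero entries,
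$$ w'(X)=w(X),\qquad\text{and}\qquad w\preceq_{\gamma}w' ~\text{ for }~ \gamma=\frac{16hi}{m}\,w(X).$$
\end{lemma}

\begin{proof}
We use induction on $i$. Let $W=w(X)$. If $X$ is a single edge or $W=0$, we take $w'=w$. Otherwise $i\ge1$, and there is
an edge $e$ such that $X-e$ has depth at most $i-1$. As $X$ is 2-connected, the blocks of $X-e$ form a chain $B_1,\ldots,B_r$.
That is, there are distinct vertices $v_0,\ldots,v_r$ with $e=v_0v_r$ and $v_{j-1},v_j\in B_j$, consecutive blocks $B_j,B_{j+1}$ share only $v_j$,
and other pairs of blocks are disjoint. We call $v_{j-1}$ and $v_\ell$ the left and right \emph{pole} of $B_j\cup\dots\cup B_\ell$.

A block is \emph{special} if it contains a boundary vertex of $X$. There are at most $4h-4$ special blocks. So the other blocks form at most
$4h$ maximal intervals, which we call \emph{segments}. An interval of blocks within a segment has no boundary vertices other than its poles.
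We split each segment into as few intervals as possible such that each interval is a single block or has weight at most
$W/m$. These intervals are called \emph{groups}. Two consecutive groups of a segment together have weight greater than $W/m$.
Hence there are at most $2m+4h$ groups.

For a block $B_j$ in a segment and $\pi\in\{0,1\}$, consider the connected multigraphs in $B_j$ that contain both poles and all terminals of $B_j$,
have degree congruent to $\pi$ modulo~2 at both poles, and have even degree elsewhere. Let $t_j(\pi)$ be the minimum $w$-weight of
such a multigraph. For each group $Z$ consider the system
\begin{align}
\sum_j\lambda_j t_j(\pi)&=\sum_j t_j(\pi)\quad\text{for }\pi=0,1,\label{eq:parity}\\
\sum_j\lambda_j w(B_j)&=w(Z),\qquad \lambda\ge0,\nonumber
\end{align}
where $j$ runs over the blocks of $Z$ of positive weight. Its solutions form a polytope that contains the all-ones vector.
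As there are three equations, every vertex of this polytope has at most three nonzero entries.
Write the all-ones vector as the expectation of a random vertex $\lambda$, independently for all groups. Let $\hat w$ arise from $w$
by multiplying the weights in each of these blocks $B_j$ by $\lambda_j$. The expectation of $\hat w$ is $w$. Every outcome satisfies
$\hat w(X)=W$ and is nonzero on at most $4h+3(2m+4h)\le K-1$ blocks. On $e$, on the special blocks, and on groups that consist of one block,
$\hat w$ equals $w$. We claim that
\begin{equation}\label{eq:step}
w\preceq_{16hW/m}\hat w .
\end{equation}

Let $F$ be an $R$-tour. A group $Z$ is \emph{crossed} if $F\cap Z$ contains a path between the poles of $Z$. It is \emph{partial}
if it is not crossed but contains an edge of $F$.

Suppose that $Z$ is crossed. For every block $B_j$ of $Z$ the multigraph $F\cap B_j$ is connected and contains the poles and the terminals of $B_j$.
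Its degrees are even except possibly at the poles, so both poles have the same parity. The degree of $F$ at a common
pole of two blocks is even. Hence this parity $\pi$ is the same for all blocks of $Z$. We replace each $F\cap B_j$ by a multigraph that attains $t_j(\pi)$.
The result is again an $R$-tour. By~(\ref{eq:parity}) its $w$-weight in $Z$ is
$$\sum_j t_j(\pi)~=~\sum_j\lambda_jt_j(\pi)~\le~\hat w(F\cap Z).$$

Next we show that a segment contains at most two partial groups. For a partial group $Z$ let $L(Z)$ be the set of vertices
that can be reached from its left pole in $F\cap Z$. This set does not contain the right pole. Let $Z_1,Z_2,Z_3$ be partial groups in this order in one segment.
For $j=1,2$ let $U_j$ consist of $V(Z_j)\setminus L(Z_j)$, the vertices of the groups strictly between $Z_j$ and $Z_{j+1}$, and $L(Z_{j+1})$.
No edge of $F$ leaves $U_1$ or $U_2$. Since $F$ is connected and meets $V(Z_2)\subseteq U_1\cup U_2$, it lies within $U_1$ or within $U_2$.
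But $U_1$ is disjoint from $Z_3$, and $U_2$ is disjoint from $Z_1$. This is a contradiction.

So there are at most $8h$ partial groups. In each partial group $Z$ with more than one block we remove pairs of copies until every edge occurs at most twice.
The remaining $w$-weight in $Z$ is at most $2w(Z)\le 2W/m$. Everywhere else we leave $F$ unchanged. This proves~(\ref{eq:step}).

Each block $B_j$ has depth at most $i-1$ and at most $2(h-i)+2$ boundary vertices. We apply the induction hypothesis to the restriction of $\hat w$
to each block on which it is nonzero. The resulting vectors have at most $1+(K-1)K^{i-1}\le K^i$ nonzero entries and total weight $W$.
The additional error is at most $16h(i-1)W/m$.
\end{proof}

\begin{lemma}\label{lem:smallbonds}
Let $0<\eta<1$, and suppose that all bonds of $G$ have at most $b$ edges, where $b\ge2$. For every $w\in\R^E_{\ge0}$ there are
$w_1,\ldots,w_N\in\R^E_{\ge0}$, each with at most $(b/\eta)^{O(b^2)}$ nonzero entries, such that
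$$\sum_j w_j= w\qquad\text{and}\qquad \sum_j\opt(w_j)~\ge~\opt(w)-\eta\, w(E).$$
\end{lemma}

\begin{proof}
For a block $B$ of $G$ let $R_B$ be the set of vertices of $B$ from which a terminal can be reached without using an edge of $B$.
For all weights, the minimum weight of an $R$-tour is the sum over all blocks $B$ of the minimum weight of an $R_B$-tour in $B$.
So we may treat the blocks separately and assume that $G$ is a single block.

Apply Lemma~\ref{lem:chain} with $X=G$, $i=h=b^2$ and $m=\lceil 16h^2/\eta\rceil$, which is possible by Lemma~\ref{lem:depth}.
We obtain a convex combination $w=\sum_j\alpha_jw'_j$ in which $\opt(w'_j)\ge\opt(w)-\eta\,w(E)$ for all $j$. Put $w_j=\alpha_jw_j'$.
\end{proof}

\section{Making all bonds small}\label{sec:contract}

The bonds of $G/A$ are exactly the bonds of $G$ that are disjoint from $A$. We call a random set $A\subseteq E$ an
\emph{$(\eta,b)$-blocker} if each edge belongs to $A$ with probability at most $\eta$ and, in every outcome, each bond disjoint from $A$ has at most $b$ edges.

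To construct blockers we use two known results. The \emph{treedepth} of the empty graph is zero, that of a connected graph $I$ is one plus
the minimum treedepth of $I-v$ over all vertices $v$, and that of any other graph is the maximum over its components.

\begin{lemma}[Dvo\v{r}\'ak and Sereni~\cite{DS}]\label{lem:DS}
For all integers $t\ge1$ and $a\ge 2$ there is a $\tau$ with the following property. Every graph that is planar or has treewidth at most $t$ has a random vertex set
that contains each vertex with probability at most $1/a$ and whose deletion always leaves a graph of treedepth at most $\tau$.
For planar graphs one can take $\tau=O(a^3\log a)$.
\end{lemma}

In a tree decomposition, the \emph{adhesion set} of a tree edge is the intersection of the bags at its ends. The \emph{torso} of a node is
the subgraph induced by its bag, with the adhesion sets of all incident tree edges made into cliques. The next result is due to
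Boja\'nczyk and Pilipczuk~\cite{BP}. We use it in the form given by Geniet and Giocanti~\cite[Lemma~5.1]{GG}.

\begin{lemma}[\cite{BP,GG}]\label{lem:BP}
Every connected graph of treewidth at most $t$ has a tree decomposition whose torsos have pathwidth at most $3t+1$ and which has the following property.
For each tree edge $f$ and each pair $u,v$ in its adhesion set one can choose a $u$-$v$-path $P_{f,u,v}$ in the graph such that
every edge lies on at most $\kappa=O(t^4)$ of these paths, counted with multiplicity.
\end{lemma}

Recall that the \emph{cycle space} of $G$ is the vector space over $\mathbb{F}_2$ formed by the edge sets with only even degrees. The
\emph{intersection graph} of a family of sets joins two members if they have a common element.

\begin{lemma}\label{lem:generators}
Let $\mathcal C$ be a family of edge sets that spans the cycle space of $G$, such that each edge lies in at most $p$ members. Suppose that
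the intersection graph of $\mathcal C$ is planar or has treewidth at most $t$. Then $G$ has a $(p/a,2^\tau)$-blocker, with $a$ and $\tau$ as in Lemma~\ref{lem:DS}.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:DS} to the intersection graph. Let $A$ be the union of the deleted members, and let $\mathcal C'$ be the family of the remaining
members. Each edge lies in $A$ with probability at most $p/a$. Call a set \emph{even} for a family if it meets each member in an even number
of elements. A subset of $E\setminus A$ is a cut if and only if it is even for $\mathcal C'$. So a bond disjoint from $A$ is a minimal nonempty even set.

We show by induction on $\tau$ that a minimal nonempty even set $D$ has at most $2^\tau$ elements whenever the intersection graph of $\mathcal C'$ has treedepth at most $\tau$.
If an element of $D$ lies in no member, then $|D|=1$. Otherwise minimality implies that $D$ lies in the union of one component of the intersection graph. So we may assume that
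this graph is connected. Choose $C\in\mathcal C'$ whose deletion lowers the treedepth. The set $D$ is a disjoint union of minimal nonempty even sets for $\mathcal C'\setminus\{C\}$,
each of size at most $2^{\tau-1}$. One of these sets, or the union of two of them, meets $C$ in an even number of elements. By minimality it equals $D$.
\end{proof}

\begin{lemma}\label{lem:blocker}
For all $t$ and $0<\eta\le1/2$ there is a $b$ such that every connected graph that is planar or has treewidth at most $t$ has an $(\eta,b)$-blocker.
For planar graphs one can take $b=2^{\eta^{-O(1)}}$.
\end{lemma}

\begin{proof}
In a plane graph the face boundaries, taken modulo~2, span the cycle space. Each edge lies in at most two of them, and their
intersection graph is planar. So Lemma~\ref{lem:generators} applies.

Next let $G$ have pathwidth at most $p$. We use the minimal span bases known from coding theory~\cite{KS}.
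Number the edges along a path decomposition, and let $E_i$ consist of the first $i$ edges. At most $p+1$ vertices are incident with both $E_i$ and $E\setminus E_i$.
The \emph{span} of a nonempty edge set is the interval from its first to its last edge. Choose a basis $\mathcal C$ of the cycle space with the
smallest total length of spans. No two members have the same first edge or the same last edge, since otherwise we could replace the one with the longer span by their sum.
Hence an element of the cycle space that lies in $E_i$ is a sum of members that lie in $E_i$, and likewise for $E\setminus E_i$.

Let $\mathcal C_i$ consist of the members that meet both $E_i$ and $E\setminus E_i$. For $C\in\mathcal C_i$, the odd vertices of $C\cap E_i$ are among the $p+1$ vertices above.
If $|\mathcal C_i|>p+1$, then some nonempty subfamily of $\mathcal C_i$ has a sum $Z$ such that $Z\cap E_i$ and $Z\setminus E_i$ both lie in the cycle space. Then $Z$ is also a sum
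of members outside $\mathcal C_i$, which is impossible for a basis. So each edge lies in at most $p+2$ spans. The intersection graph of $\mathcal C$ is therefore
a subgraph of an interval graph of treewidth at most $p+1$, and Lemma~\ref{lem:generators} applies.

Finally let $G$ have treewidth at most $t$. Take the tree decomposition and the paths from Lemma~\ref{lem:BP}, applied to the underlying simple graph, and root the tree.
Assign each edge of $G$ to one node whose bag contains its ends. For a node $s$ let $G_s$ be the graph on the bag of $s$ that has the edges assigned to $s$
and, for each tree edge $f$ at $s$ and each pair $u,v$ in the adhesion set of $f$, a separate \emph{virtual} edge $uv$. Up to parallel edges, $G_s$ is the torso of $s$.
Let $a$ be an integer with $(3\kappa+1)/a\le\eta$. By the previous case each $G_s$ has a $(1/a,b_0)$-blocker $A_s$, where $b_0\ge1$ depends only on $t$ and $a$.
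Choose a residue modulo $a$ uniformly at random, and \emph{mark} the tree edges whose distance from the root has this residue.

Let $A$ consist of the edges of $G$ that lie in some $A_s$, together with all paths $P_{f,u,v}$ for which $f$ is marked or one of the two corresponding
virtual edges lies in its set $A_s$. Each path is chosen with probability at most $3/a$. So each edge lies in $A$ with probability at most $(3\kappa+1)/a\le\eta$.

Let $\delta(U)$ be a bond disjoint from $A$. As $U$ and its complement are connected, the nodes whose bags meet both sets form a subtree $T_U$, and
the adhesion set of each edge of $T_U$ meets both sets. A path $P_{f,u,v}$ with $u\in U$ and $v\notin U$ contains an edge of $\delta(U)$ and therefore was not chosen.
Hence no edge of $T_U$ is marked, and $T_U$ has at most $a$ levels. For $s\in T_U$ the two sides of the bag induce connected subgraphs of $G_s$.
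So they define a bond of $G_s$. This bond is disjoint from $A_s$ and thus has at most $b_0$ edges. It contains a separate virtual edge for each child of $s$ in $T_U$, and it contains
all edges of $\delta(U)$ that are assigned to $s$. Consequently $T_U$ has at most $ab_0^{a-1}$ nodes, and $|\delta(U)|\le ab_0^a$.
\end{proof}

\begin{lemma}\label{lem:decompose}
For all $t$ and $0<\eta\le 1/2$ there is a $k$ with the following property. Let $A\subseteq E$ be such that $G/A$ is planar or has treewidth at most $t$.
For every $w\in\R^E_{\ge0}$ there are $w_1,\ldots,w_N\in\R^E_{\ge0}$, each with fewer than $k$ nonzero entries, such that
$$\sum_j w_j\le w\qquad\text{and}\qquad \sum_j\opt(w_j)~\ge~\opt(w)-2w(A)-\eta\, w(E).$$
In the planar case one can take $k=2^{2^{\eta^{-O(1)}}}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocker} the graph $G/A$ has an $(\eta/4,b)$-blocker. Some outcome $A'$ has weight at most $\eta\,w(E)/4$.
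Contract $A\cup A'$, apply Lemma~\ref{lem:smallbonds} with $\eta/2$, extend the resulting vectors by zeros, and use~(\ref{eq:contract}).
\end{proof}

\section{Local cuts for Euclidean instances}\label{sec:main}

Fix a norm on $\R^d$. By John's theorem we may choose coordinates in which it differs from the Euclidean norm by a factor of at most $\sqrt d$.
So all constants below are independent of the norm. In a \emph{geometric graph} the vertices are points, the edges are line segments, and the weights are their lengths.
The next lemma is a version of the patching argument of Arora~\cite{Aro} and of Rao and Smith~\cite{RS}. We prove it in the form that we need.

\begin{lemma}\label{lem:patch}
For all $d\ge2$ and $\eta>0$ there is a $t$ with the following property. Every connected geometric graph $G$ in $\R^d$ with distinct vertices and total length $W>0$ has a subdivision
$G_1$ and a set $A$ of new segments between vertices of $G_1$ such that $A$ has length at most $\eta W$ and $(G_1+A)/A$ has treewidth at most $t$.
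\end{lemma}

\begin{proof}
Scale $G$ such that $W$ is at least the number of edges and no unit cube contains two vertices. Consider the hyperplanes on which one coordinate is an integer.
After a generic translation no vertex lies on such a hyperplane, and no point of an edge lies on two of them. Let $G_1$ arise by subdividing each edge
wherever it crosses one of these hyperplanes. Different edges get different new vertices. There are $O_d(W)$ new vertices.

Let $2^L$ exceed the extent of $G$ in every coordinate, and choose $z\in\{0,\ldots,2^L-1\}^d$ uniformly at random. For $0\le i\le L$ the \emph{cubes of level $i$} are the sets
$z+2^i(y+[0,1]^d)$ with $y\in\mathbb{Z}^d$. The \emph{level} of a hyperplane $H$ is the largest $i\le L$ such that $H$ contains facets of cubes of level $i$.
It is at least $i$ with probability $2^{-i}$.

Any $j$ points in a cube of side length $2^i$ have a spanning tree of length $O_d(2^ij^{1-1/d})$. So for every $\gamma>0$ there is an $r=r(d,\gamma)$ such that this length
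is at most $\gamma 2^i(j-1)$ for all $j>r$. For each hyperplane $H$ we partition its $N_H$ vertices into classes, starting with singletons.
In round $i$, for $i$ from $0$ up to the level of $H$, we look at all facets of cubes of level $i$ that lie in $H$. If such a facet contains $j>r$ classes, we choose one vertex from each,
add a shortest spanning tree of these vertices to $A$, and merge the $j$ classes.

The merges in round $i$ depend only on the coordinates of $z$ that are parallel to $H$. Whether this round takes place depends only on the remaining coordinate, and it does so with probability $2^{-i}$.
Even if all rounds take place, the numbers $j-1$ add up to at most $N_H$. So the expected length of $A$ is at most $\gamma\sum_H N_H$.
For small $\gamma$ this is at most $\eta W$. We fix $z$ such that $A$ has at most this length.

The vertices of $G'=(G_1+A)/A$ are the original vertices and the final classes. Each edge of $G'$ comes from an edge of $G_1$ and so belongs to one cube of level~0.
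Let $Q$ be a cube of any level, and consider a vertex of $G'$ that is incident with edges inside and outside $Q$. It is a class in some hyperplane $H$, and it has a point in $Q$.
If $H$ passed through the interior of $Q$, its level would be smaller than that of $Q$. The whole class would then lie in the interior of $Q$, which is not the case.
So $H$ contains a facet of $Q$, and the class meets this facet. After the corresponding round the facet meets at most $r$ classes. Hence there are at most $2dr$ such vertices.

The cubes that contain edges, together with an extra root, form a tree in which each node has at most $3^d$ children. Put each vertex of $G'$ into the bags of the smallest subtree that contains the leaves to which its edges belong.
This is a tree decomposition of $G'$. The bag of a leaf has at most $2dr+1$ vertices, and every other bag has at most $3^d\cdot2dr$ vertices.
\end{proof}

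For a class $\mathcal G$ of graphs, a \emph{$\mathcal G$-instance} is given by a connected graph in $\mathcal G$ with nonnegative edge weights.
The cities are some of its vertices, and $c$ is the shortest path distance. We are now ready for the main theorem.

\begin{theorem}\label{thm:main}
Fix a dimension $d$ or a proper minor-closed class $\mathcal G$, and let $0<\eps<1$. There is a $k$ such that for every
instance $c$ in $\R^d$ with any norm, or every $\mathcal G$-instance $c$, there are pseudometrics $q_1,\ldots,q_N$ of order at most $k$ on the cities with
$$ \sum_{j} q_j~\le~ c\qquad\text{and}\qquad \sum_{j}\tsp(q_j)~\ge~(1-\eps)\tsp(c).$$
For $\mathcal G$-instances each $q_j$ is given by shortest paths in a minor of the underlying graph with at most $k$ edges.
For $d=2$ and for planar graphs one can take $k=2^{2^{(2/\eps)^{O(1)}}}$.
\end{theorem}

\begin{proof}
We may identify cities of distance zero and assume that at least two cities remain. There is a connected graph $G$ with weights $w$ and the cities as terminals such that
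\begin{equation}\label{eq:spanner}
c\le q_w\le(1+\eps/2)\,c\qquad\text{and}\qquad W:=w(E)\le\Lambda\cdot\tsp(c),
\end{equation}
where $\Lambda\ge1$ is polynomial in $1/\eps$ for fixed $d$ or $\mathcal G$. In $\R^d$ we take a geometric graph on the cities. It exists because metrics of bounded doubling dimension have
$(1+\eps/2)$-spanners of weight at most $\Lambda$ times that of a minimum spanning tree~\cite{Got,BLW}. For a $\mathcal G$-instance we take a subgraph of the given graph.
It exists by~\cite[Theorem~1]{CFKL}, where the weight is bounded by $\Lambda$ times that of a minimum Steiner tree for the cities. Put $\eta=\eps/(8\Lambda)$.

We next choose a set $A$ of weight at most $\eta W$ to which Lemma~\ref{lem:decompose} applies.
If $\mathcal G$ is the class of planar graphs, let $A=\emptyset$. If $d\le2$, make $G$ planar by turning crossings into vertices and merging overlapping segments, and let $A=\emptyset$.
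If $d\ge3$, replace $G$ by the graph $G_1+A$ from Lemma~\ref{lem:patch}.
For any other class $\mathcal G$, Demaine, Hajiaghayi, and Kawarabayashi~\cite{DHK} showed that $E$ can be partitioned into $\lceil1/\eta\rceil$ sets such that contracting any one of them
leaves treewidth $O_{\mathcal G}(1/\eta)$. Let $A$ be the lightest of these sets.
In all cases the bounds on $q_w$ in~(\ref{eq:spanner}) remain valid, and the total weight is at most $2W$.

Lemma~\ref{lem:decompose} yields vectors $w_j$ with fewer than $k$ nonzero entries such that $\sum_jw_j\le w$ and
$$\sum_j\opt(w_j)~\ge~\opt(w)-4\eta W~\ge~(1-\eps/2)\tsp(c).$$
Contracting the edges of $w_j$-weight zero leaves a connected graph with fewer than $k$ edges. So $q_{w_j}$ has order at most $k$.
Evaluating all $w_j$ on a $w$-shortest path shows that $\sum_jq_{w_j}\le q_w$. Hence the pseudometrics $q_j=q_{w_j}/(1+\eps/2)$ satisfy $\sum_jq_j\le c$, and
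the second inequality follows from $(1-\eps/2)/(1+\eps/2)\ge1-\eps$.
\end{proof}

\begin{corollary}\label{cor:lp}
For the instances and the number $k$ of Theorem~\ref{thm:main}, every $x\ge0$ that satisfies all local cuts of order at most $k$ has $c\cdot x\ge(1-\eps)\tsp(c)$.
Moreover, for each $n$ there is an LP relaxation of the TSP with $O(n^{k+2})$ variables and constraints, which depend only on $n$ and $k$, whose value is at least $(1-\eps)\tsp(c)$
for all these instances with $n$ cities.
\end{corollary}

\begin{proof}
By~(\ref{eq:local}) we have $c\cdot x\ge\sum_jq_j\cdot x\ge\sum_j\tsp(q_j)\ge(1-\eps)\tsp(c)$.

For the second statement we may assume $3\le k\le n$. Besides $x\ge0$ and the degree constraints, the LP contains the following for each set $Y$ of $k$ cities.
For each cyclic order $\sigma$ of $Y$ there is a variable $\lambda_{Y,\sigma}\ge0$, and these variables sum to one. For each $\sigma$ and each pair of cities that are consecutive in $\sigma$ there is a flow of value $\lambda_{Y,\sigma}$
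between them in the complete graph on $V$. All flows that belong to $Y$ together use each edge $e$ at most $x_e$ times.

Every tour gives a feasible solution: take the cyclic order that it induces on $Y$ and route the flows along the tour. If $q$ has order at most $k$, choose $Y$ to meet all its classes.
By the triangle inequality the flows that belong to $\sigma$ have $q$-cost at least $\lambda_{Y,\sigma}\tsp(q)$. Summing over $\sigma$ gives~(\ref{eq:local}).
\end{proof}

Some restriction on the instances is necessary. It is NP-hard to approximate $\tsp(c)$ for general metrics within a factor below $123/122$~\cite{KLS}.
So for small $\eps$ no fixed $k$ works for all metrics unless P=NP.

\section{The ratio of the subtour LP and small instances}\label{sec:ratio}

We now return to the subtour LP without further inequalities. Let $\rho(\R^d)$ be its integrality ratio for Euclidean TSP in dimension $d$, and let $\rho_k$ be its ratio
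for metric instances with at most $k$ cities. Instances with fewer than three cities are taken to have ratio one.

\begin{theorem}\label{thm:finite}
Let $d\ge2$ and $0<\eps<1$, and let $k$ be as in Theorem~\ref{thm:main}. Then
$$\frac43~\le~\rho(\R^d)~\le~\frac{\rho_k}{1-\eps}.$$
In particular, if the $4/3$ conjecture holds for $k$ cities, then the ratio for Euclidean instances of every size is at most $4/(3-3\eps)$.
\end{theorem}

\begin{proof}
The lower bound is the result of~\cite{Hou}. Let $x$ be an optimum solution of the subtour LP for a Euclidean instance $c$, and take $q_1,\ldots,q_N$ from Theorem~\ref{thm:main}.
Shrink the classes of cities of $q_j$-distance zero. This gives a metric instance with at most $k$ cities, and the image of $x$ has value at least two on every cut of it.
For metric costs the value of the subtour LP does not change when the degree constraints are dropped~\cite{GB}. Therefore $q_j\cdot x\ge\tsp(q_j)/\rho_k$.
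This is also clear if there are at most two classes. Summing over $j$ yields $c\cdot x\ge(1-\eps)\tsp(c)/\rho_k$.
\end{proof}

For planar graphs the small instances belong to the same class, so we get bounds in both directions. Let $\rho^{\rm pl}$ be the integrality ratio of the subtour LP for $\mathcal G$-instances, where $\mathcal G$ is the
class of planar graphs. Let $\rho^{\rm pl}_k$ be the ratio for those that are given by a planar graph with at most $k$ edges.

\begin{theorem}\label{thm:computable}
There is a constant $\beta>0$ such that for all sufficiently large $k$
$$\rho^{\rm pl}_k~\le~\rho^{\rm pl}~\le~\rho^{\rm pl}_k+(\log\log k)^{-\beta}.$$
The number $\rho^{\rm pl}$ is computable, that is, there is an algorithm that determines it to any given precision. Moreover, $4/3\le\rho(\R^2)\le\rho^{\rm pl}$.
\end{theorem}

\begin{proof}
For a planar instance each $q_j$ in Theorem~\ref{thm:main} is given by a planar graph with at most $k$ edges. So the proof of Theorem~\ref{thm:finite} shows
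that $(1-\eps)\rho^{\rm pl}\le\rho_k^{\rm pl}$. Together with $\rho^{\rm pl}\le3/2$ and the bound on $k$ in Theorem~\ref{thm:main}, this gives the stated estimate.

For a fixed graph, a fixed set of cities and a rational $\alpha$, the statement that the ratio is at most $\alpha$ for all weights is a first-order sentence over the reals.
It is decidable by Tarski's theorem. There are only finitely many connected graphs with at most $k$ edges. Hence $\rho_k^{\rm pl}$ can be computed to any precision, and by the estimate so can $\rho^{\rm pl}$.

Finally, every instance in $\R^2$ is a planar instance: draw all segments between the cities and turn the crossings into vertices.
\end{proof}

Theorem~\ref{thm:computable} does not show that $\rho(\R^2)$ itself is computable, because the small planar instances need not be Euclidean.
We also do not know whether the order $k$ in Theorem~\ref{thm:main} can be chosen polynomial in $1/\eps$.

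\end{document}
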